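# Kähler–Einstein domains are determined by their boundary metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in large dimensions, an irreducible Kähler–Einstein manifold of non-zero scalar curvature is determined by the Riemannian metric of any piece of a generic real hypersurface. In the negative Stein case, a generic domain is the only compact Kähler manifold carrying a non-constant holomorphic function which has the same boundary metric and at least the same scalar curvature. Nothing is assumed on the mean curvature, the CR structure or the topology.

## 1 Introduction

Let $(M,g,J)$ be a connected Kähler manifold of complex dimension $n\ge2$, with Kähler form $\omega=g(J\cdot,\cdot)$ and Ricci form $\rho$. Put $p_\pm=\frac12(1\mp iJ)$. For a real hypersurface $\Sigma$ with unit normal $\nu$, which points outwards if $\Sigma$ is a boundary, we set
$$A=\nabla\nu,\qquad H=\operatorname{tr}A,\qquad \xi=-J\nu,\qquad \eta=g(\xi,\cdot).$$
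The CR structure of $\Sigma$ is $T^{1,0}\Sigma=T^{1,0}M\cap(T\Sigma\otimes\mathbb C)$.

**Definition 1.1.** Let $\Omega_0\subset M$ be a compact domain with smooth connected boundary $\Sigma$. A *Kähler fill-in* of $\Sigma$ is a compact connected Kähler manifold $\Omega$ with smooth boundary, together with a Riemannian isometry $f:\partial\Omega\to\Sigma$. It is *adapted* if $df$ preserves $\xi$ and commutes with $J$ on $\xi^\perp$. It is *trivial* if $f$ extends to an isometry $\Omega\to\Omega_0$.

A main application of imaginary Killing spinors is the scalar curvature rigidity of hyperbolic space, due to M. Min-Oo [18]. Their Kählerian version, introduced by K.-D. Kirchberg [14], yields the rigidity of $\mathbb C\mathrm H^n$ at infinity, as shown by M. Herzlich [13], H. Boualem and M. Herzlich [3], and D. Maerten and V. Minerbe [16]. N. Ginoux and U. Semmelmann [9] found further Kähler–Einstein manifolds with such spinors. Under an extra assumption they also reconstructed the manifold from one real hypersurface. This raises two questions: which Kähler–Einstein manifolds are scalar curvature rigid, and how much of their geometry does one hypersurface determine?

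For compact Riemannian domains, the rigidity theorems of Y. Shi and L.-F. Tam [19] and P. Miao [17], as well as recent ones [2, 23], require a lower bound on the mean curvature. This is unavoidable, since by [20] every boundary metric extends to a metric of positive scalar curvature. Kähler–Einstein fillings with prescribed CR data were studied in [11].

We show that in the Kähler category the boundary metric alone suffices, and that the model need not carry any special spinor. In Section 2 we consider a locally irreducible Kähler–Einstein manifold $M$ with non-zero scalar curvature and $n\ge9$. We prove that every isometric immersion of a generic hypersurface of $M$ into any Kähler manifold of dimension $n$ preserves the CR structure up to conjugation (Theorem 2.7). For $\mathbb C\mathrm H^n$ and $\mathbb C\mathrm P^n$ it is enough that $n\ge5$ and that the principal curvatures be distinct. If the target is Einstein, then it shares an open subset with $M$, and a similar statement holds for quaternionic Kähler targets (Theorem 2.8).

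Section 3 contains examples which delimit the results. In particular, small geodesic spheres of $\mathbb C\mathrm H^n$ have non-trivial Kähler fill-ins of larger scalar curvature (Proposition 3.1), so genericity cannot be dropped.

The main result is Theorem 4.4. Suppose that $M$ as above is Stein with negative scalar curvature and that $\Sigma$ is generic. Then *every Kähler fill-in with $\mathrm{Scal}\ge\mathrm{Scal}_M$ and a non-constant holomorphic function is trivial*. For strictly pseudoconvex domains which are not Stein, we obtain sharp bounds for the mean curvature and the volume. Finally, we prove a Kähler analogue of Min-Oo's hemisphere conjecture in $\mathbb C\mathrm P^n$ (Theorem 4.5). The Riemannian conjecture is false [4].

The idea of testing curvature on isotropic subspaces goes back to Y.-T. Siu [21]. We combine it with the argument of the Beez–Killing theorem (see [6]), the new feature being that the second ambient space is unknown. Section 4 uses the Chern–Lu–Yau Schwarz lemma [22]. As in the work of H.-J. Hein and C. LeBrun [12], the competitor is recognized as a modification of the model. We do not address the classification conjecture of [9].

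## 2 Integrability conditions on a hypersurface

In this section $\Sigma$ is a connected hypersurface of a Riemannian manifold $M$. It is also isometrically immersed in a manifold $M'$ of the same dimension, possibly in its boundary. Objects of $M'$ carry a prime.

Tensors are extended complex multilinearly. Bivectors act by $(X\wedge Y)Z=\langle X,Z\rangle Y-\langle Y,Z\rangle X$, and the curvature operator $\mathcal R$ is normalized to be the identity on the unit sphere.

We call an isotropic subspace $W\subset T_x\Sigma\otimes\mathbb C$ *flat* if $\mathcal R'$ vanishes on $\Lambda^2W$. If $M'$ is Kähler, then the CR structure which it induces is flat and has dimension $n-1$. Denoting tangential parts by $\top$, the two Gauss equations give
$$\mathcal R(X\wedge Y)^\top+AX\wedge AY=A'X\wedge A'Y\tag{1}$$
for all $X,Y$ in a flat subspace. We recall the classical lemma behind the Beez–Killing theorem.

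**Lemma 2.1.** *Let $A,A'$ be linear maps on a space $W$ with $\dim W\geq3$. If $A$ is injective and $A'X\wedge A'Y=AX\wedge AY$ on $W$, then $A'=\pm A$.*

*Proof:* For independent $X,Y,Z$, the vector $A'X$ lies in $\mathrm{span}(AX,AY)\cap\mathrm{span}(AX,AZ)=\mathbb CAX$. Hence $A'=\varepsilon A$ for a constant $\varepsilon$, and $\varepsilon^2=1$. $\square$

**Lemma 2.2.** *Let $M'$ be Kähler with $n\ge4$, and let $W$ be the CR structure which it induces. Assume that $A$ is invertible and $\mathcal R(\Lambda^2W)^\top=0$ everywhere. Then, for a suitable sign of $\nu'$, one has $A'=A+t\,\eta'\otimes\xi'$ for some function $t$. Identifying $\nu'$ with $\nu$, the endomorphism $J'$ of $TM|_\Sigma$ is $\nabla$-parallel. In particular it commutes with $\mathcal R(\Lambda^2T\Sigma)$.*

*Proof:* By (1) and Lemma 2.1, $A'=\pm A$ on $W$. The sign is constant by continuity, and we choose $\nu'$ so that it is positive. The symmetric tensor $A'-A$ then vanishes on $\xi'^\perp$, which is the first claim.

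It follows that $\nabla'_X-\nabla_X=t\,\eta'(X)\,\nu\wedge\xi'$. This endomorphism commutes with $J'$, so $\nabla J'=\nabla'J'=0$. $\square$

The key observation is that (1) forces the curvature hypothesis of Lemma 2.2 for almost every $A$.

**Lemma 2.3.** *Let $T$ be a Euclidean space of dimension $d$, let $\beta\in\mathrm{End}(\Lambda^2T)$, and let $m\le d/2$ be a positive integer with*
$$m^2-4m+6>2d.\tag{2}$$
*Let $\mathcal E_m(\beta)$ be the set of symmetric endomorphisms $A$ of $T$ for which there is an $m$-dimensional isotropic $W\subset T\otimes\mathbb C$ such that $\beta|_{\Lambda^2W}\ne0$ and $\beta(X\wedge Y)+AX\wedge AY$ is decomposable for all $X,Y\in W$. Then $\mathcal E_m(\beta)$ is semialgebraic of positive codimension.*

*Proof:* The set is semialgebraic by the Tarski–Seidenberg theorem. Fix $W$ with $\beta|_{\Lambda^2W}\neq0$. A decomposable bivector has square zero, so
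$$\beta(X\wedge Y)\wedge\beta(X\wedge Y)+2\,\beta(X\wedge Y)\wedge AX\wedge AY=0.\tag{3}$$
Recall that, for a non-zero $p$-vector $\tau$, the kernel of $v\mapsto\tau\wedge v$ has dimension at most $p$. We bound the real dimension of the set of possible restrictions $A|_W$.

Assume first that $\beta(X\wedge Y)\wedge AX\neq0$ for some $X,Y\in W$. This expression is linear in $Y$, so there is a basis $X_1,\dots,X_m$ of $W$ with $\beta(X_1\wedge X_j)\wedge AX_1\ne0$ for all $j\ge2$. The condition is open, so the basis can be taken from a fixed countable family. Once $AX_1$ is given, (3) confines each $AX_j$ to an affine space of complex dimension at most $3$. This leaves at most $2d+6(m-1)$ real dimensions.

Assume next that $\beta(X\wedge Y)\wedge AX=0$ on $W$. Fix a basis with $\beta(X_j\wedge\cdot)|_W\ne0$ for all $j$. Each $AX_j$ then lies in a fixed space of complex dimension at most $2$. This leaves at most $4m\le2d$ real dimensions.

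Since $W\cap\overline W=0$, the endomorphism $A$ is determined by $A|_W$ and a real quadratic form in $d-2m$ variables. The isotropic Grassmannian has real dimension $2md-3m^2-m$. Hence
$$\begin{aligned}\dim\mathcal E_m(\beta)&\le 2d+6(m-1)+\tfrac12(d-2m)(d-2m+1)+2md-3m^2-m\\&=\tfrac12d(d+1)-(m^2-4m+6-2d).\qquad\square\end{aligned}$$

For $(d,m)=(2n-1,n-1)$, condition (2) holds when $n\ge9$. For $(d,m)=(4k-1,k-1)$ it holds when $k\ge14$.

We say that a Kähler manifold has *irreducible curvature* if, at some point, the commutant of the image of $\mathcal R$ is $\mathbb R\oplus\mathbb RJ$. Recall that Einstein metrics are real-analytic, also in normal coordinates [8].

**Lemma 2.4.** *Let $M$ be Kähler–Einstein with $\rho=\lambda\omega$ and $n\geq3$.*

*i) If $\lambda\ne0$ and $M$ is locally irreducible, then $M$ has irreducible curvature.*

*ii) If $M$ has irreducible curvature, then the commutant of $\mathcal R(\Lambda^2\nu^\perp)$ is $\mathbb R\oplus\mathbb RJ$ for all $\nu$ outside a proper analytic subset of the unit tangent bundle.*

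*Proof:* i) The image of $\mathcal R$ contains $\mathcal R(J)=\lambda J$. Its commutant is therefore a complex algebra, closed under transposition. Suppose that it is everywhere larger than $\mathbb C$. Then on some open set it has a smooth symmetric non-scalar section with eigenvalues of constant multiplicity. This gives a proper orthogonal splitting $TM=E_1\oplus E_2$ invariant under the image of $\mathcal R$. By the first Bianchi identity, the curvature tensor $R$ vanishes whenever it has arguments from both factors.

Let $Y_1,Y_2,Y_3$ be sections of $E_1$ and $X,Z$ sections of $E_2$. The second Bianchi identity in $(X,Y_1,Y_2)$ reduces to
$$0=(\nabla_XR)(Y_1,Y_2,Y_3,Z)=-R(Y_1,Y_2,Y_3,\nabla_XZ).$$
As $\lambda\neq0$, contraction gives $\nabla_XZ\in E_2$. The same holds with the factors exchanged, so both are parallel. This contradicts local irreducibility.

ii) The condition is an analytic rank condition, so it suffices to find one $\nu$. The operator $\mathcal R$ vanishes on $\mathfrak u(n)^\perp$. The projection of $\Lambda^2\nu^\perp$ to $\mathfrak u(n)$ is the hyperplane orthogonal to $\nu\wedge J\nu$.

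Work at a point given by the definition. If $\mathcal R\kappa=0$ for some non-zero $\kappa\in\mathfrak u(n)$, choose $\nu$ with $\langle\kappa,\nu\wedge J\nu\rangle\ne0$. Then $\mathcal R(\Lambda^2\nu^\perp)$ is the whole image of $\mathcal R$. Otherwise $\mathcal R(\Lambda^2\nu^\perp)$ is a hyperplane of $\mathfrak u(n)$, for every $\nu$. A subalgebra of codimension at most one in a compact Lie algebra contains the derived algebra, and the commutant of $\mathfrak{su}(n)$ is $\mathbb R\oplus\mathbb RJ$. $\square$

**Definition 2.5.** A point of $\Sigma\subset M$ is *ordinary* if $A$ is invertible and, with $\beta=\mathcal R^\top$, lies outside $\mathcal E_m(\beta)$ for all $m$ as in Lemma 2.3. When $M$ is Kähler–Einstein with irreducible curvature and $n\geq 3$, we also require that the commutant of $\mathcal R(\Lambda^2\nu^\perp)$ be $\mathbb R\oplus\mathbb RJ$, and that $d\eta$ not be a multiple of $\omega$ on $\xi^\perp$. The hypersurface is *generic* if its ordinary points are dense.

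**Proposition 2.6.** *Generic embeddings of a closed hypersurface form a residual, hence dense, set in the $C^\infty$ topology.*

*Proof:* Being ordinary depends only on the triple $(x,\nu,A)$. The condition on $d\eta$ excludes a proper linear subspace of tensors $A$. By Lemmas 2.3 and 2.4 and Fubini's theorem, the non-ordinary triples form a null set. This set is $\sigma$-compact, because the conditions on $(x,\nu,A,W)$ in Lemma 2.3 are locally closed. It is therefore meagre.

For a fixed point of $\Sigma$, the map from embeddings to triples is continuous and open, so the point is ordinary for a residual set of embeddings. Now intersect these sets over a countable dense subset of $\Sigma$. $\square$

**Theorem 2.7.** *Let $M'$ be any Kähler manifold of complex dimension $n$. Assume one of the following:*

*a) $n\ge9$, $M$ is Kähler–Einstein with irreducible curvature, and $\Sigma$ is generic;*

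*b) $n\ge5$, $M$ has constant holomorphic sectional curvature $4c\neq0$, and the principal curvatures of $\Sigma$ are pairwise distinct on a dense set;*

*c) $A$ is everywhere invertible, and $M$ is either $\mathrm{SU}(p,q)/\mathrm S(\mathrm U_p\times\mathrm U_q)$ with $p,q\ge4$, or $\mathbb C^n$ with $n\ge4$.*

*Then the CR structures induced on $\Sigma$ by $M$ and $M'$ are equal or conjugate. For $\mathbb C^n$, this holds after replacing $J$ by a suitable constant orthogonal complex structure.*

*Proof:* Let $W$ be the CR structure induced by $M'$.

a) By (1), $\mathcal R(\Lambda^2W)^\top$ vanishes at ordinary points, hence everywhere. Near an ordinary point, Lemma 2.2 gives $J'=\pm J$. Thus $W$ equals $T^{1,0}\Sigma$ or its conjugate on a dense set. By continuity and connectedness, the same alternative holds everywhere.

b) It suffices to work at a point where $A$ has simple eigenvalues. There $A$ has no isotropic eigenvector, since the real and imaginary parts of one would be independent. In particular $A$ is injective on $W$. Recall that
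$$\mathcal R(X\wedge Y)=c\,\big(X\wedge Y+JX\wedge JY+2\langle JX,Y\rangle J\big).$$

Suppose that $w=\langle JX,Y\rangle\ne0$ for some $X,Y\in W$. The span of $X,Y,JX,JY$ is then non-degenerate. The endomorphism $\mathcal R(X\wedge Y)$ equals $3cwJ$ on it and $2cwJ$ on its complement. Its tangential part thus has rank $2n-2>4$, contradicting (1).

Therefore $\langle p_+W,p_-W\rangle=0$, and so $\dim p_+W+\dim p_-W\le n$. After conjugating $W$ if necessary, the space $K=W\cap T^{1,0}M$ satisfies
$$\dim K=n-1-\dim p_-W\ge\tfrac n2-1,$$
hence $\dim K\ge2$. We have to show that $p_-W=0$, so assume the contrary.

Put $QY=(p_-Y)^\top$. As $\nu$ is not isotropic, $\dim QW=\dim p_-W$. Moreover $QW\cap K=0$. Indeed, if $X=p_-Y-s\nu$ lies in $K$, then $X=-s\,p_+\nu$, and $\langle X,\nu\rangle=0$ forces $s=0$. For $X\in K$ and $Y\in W$, equation (1) reads
$$2c\,X\wedge QY=A'X\wedge A'Y-AX\wedge AY.\tag{4}$$
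Taking $Y\in K$ shows that $A'|_K=A\circ L$ for some $L\in\mathrm{End}(K)$. Let $X$ be an eigenvector of $L$ with eigenvalue $l$. Then (4) becomes
$$2c\,X\wedge QY=AX\wedge(lA'Y-AY),$$
so $AX\in\mathrm{span}(X,QY)$ whenever $QY\ne0$.

If $\dim QW\ge2$, this gives $AX\in\mathbb CX$. If $\dim QW=1$, then $\dim K=n-2\ge3$, and $L=\pm\mathrm{Id}$ by Lemma 2.1. Hence $AX\in\mathbb CX\oplus QW$ for every $X\in K$, and the second component vanishes for some $X\neq0$. In both cases $A$ has an isotropic eigenvector, a contradiction.

c) For $\mathbb C^n$, Lemma 2.2 says that $J'$ is constant.

In the other case, the complexified isotropy algebra acts on $T^{1,0}M=\mathbb C^{p\times q}$ by $Z\mapsto aZ+Zb$. If $av\notin\mathbb Cv$ for some $v$, this map is injective on the matrices with image in $\mathbb Cv$. If $a$ is scalar, its rank is a multiple of $p$. So a non-zero element has rank at least $4$ on $T^{1,0}M$ and at least $8$ on $TM\otimes\mathbb C$. Its tangential part has rank at least $6$.

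By (1), $\mathcal R(\Lambda^2W)=0$. By Lemma 2.2, $J'$ commutes with $\mathcal R(\Lambda^2T\Sigma)$. As in Lemma 2.4, this space has codimension at most one in the isotropy algebra. Hence $J'$ commutes with $\mathfrak{su}(p)\oplus\mathfrak{su}(q)$, and $J'=\pm J$. $\square$

If $M'$ is Einstein, we can recover the ambient metric itself.

**Theorem 2.8.** *Let $M$ and $M'$ be connected Einstein manifolds without boundary, of the same dimension. Assume one of the following:*

*i) both are Kähler, $n\ge9$, and $M$ has irreducible curvature;*

*ii) the holonomy of $M'$ lies in $\mathrm{Sp}(k)\cdot\mathrm{Sp}(1)$, where $\dim M'=4k\ge56$.*

*If an open piece of a generic hypersurface of $M$ immerses isometrically in $M'$, then $M$ and $M'$ have isometric open subsets. If both are complete and simply connected, they are isometric.*

*Proof:* We first show that the Einstein constants $\lambda,\lambda'$ agree and that $A'=A$ near an ordinary point.

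i) By the proof of Theorem 2.7.a), we may assume there that $J'=J$ and $A'=A+t\,\eta\otimes\xi$. The two connections on $\Lambda^nT^{1,0}M|_\Sigma$ differ by $\pm it\eta$. Comparing their curvatures on $\xi^\perp$ gives $(\lambda'-\lambda)\omega=\pm t\,d\eta$. Hence $t=0$ and $\lambda'=\lambda$.

ii) At an ordinary point write $TM'\otimes\mathbb C=\mathbb C^2\otimes E$, with $E$ symplectic of dimension $2k$. For $h\in\mathbb C^2$ and a Lagrangian subspace $L\subset E$, the space $h\otimes L$ is isotropic, and $\Lambda^2(h\otimes L)$ is orthogonal to the holonomy algebra. Let $C$ be the cone of tangential vectors of the form $h\otimes e$. Every $X\in C$ thus lies in a flat subspace of dimension $k-1$. By (1) and Lemma 2.1, $A'X=\pm AX$.

The real vector $\nu'$ has rank two as a tensor. So $C$ is the image of a vector bundle over $\mathbb C\mathrm P^1$, and is irreducible. Hence the sign is the same on all of $C$. A linear form vanishing on $C$ is proportional to $\langle\nu',\cdot\rangle$ on each $h\otimes E$, hence on $\mathbb C^2\otimes E$. So $C$ spans $T\Sigma\otimes\mathbb C$ and $A'=\pm A$. By continuity we may assume $A'=A$ on an open set. The contracted Gauss equation then gives $\lambda'=\lambda$.

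In both cases, write the metrics as $ds^2+g_s$ in Fermi coordinates. The Einstein equation expresses $\partial_s^2g_s$ through $g_s$, its Ricci tensor and $\partial_sg_s$. So the two metrics have the same infinite jet at a point of $\Sigma$. Being analytic in normal coordinates, they are isometric near that point. The last claim follows by analytic continuation. $\square$

**Remark 2.9.** Suppose that $M$ carries a non-zero $i$-Kählerian Killing spinor and $n\geq3$. Antisymmetrizing [9, Lemma 2.2] shows that, for the associated vector field $V\not\equiv0$, the bivectors $\mathcal R(V\wedge X)$ are those of $\mathbb C\mathrm H^n$. They generate an algebra containing $\mathfrak{su}(n)$. Thus all the manifolds studied in [9] have irreducible curvature.

## 3 Toric and doubly warped fill-ins

We normalize the holomorphic sectional curvatures of $\mathbb C\mathrm H^n$ and $\mathbb C\mathrm P^n$ to $-4$ and $4$.

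**Proposition 3.1.** *For $n\ge2$, every sufficiently small geodesic sphere in $\mathbb C\mathrm H^n$ has a strictly convex Kähler fill-in with non-constant holomorphic functions and $\mathrm{Scal}>-4n(n+1)$.*

*Proof:* Use coordinates $\sqrt{2\mu_j}\,e^{i\theta_j}$ on $\mathbb R^{2n}$. For a smooth function $\varphi(\mu)$ put $G=\mathrm{diag}(1/(2\mu_j))+\mathrm{Hess}\,\varphi$. By [1],
$$\sum G_{jk}\,d\mu_jd\mu_k+\sum G^{jk}\,d\theta_jd\theta_k$$
is a smooth Kähler metric near the origin, with $\mathrm{Scal}=-\sum\partial_j\partial_kG^{jk}$. The functions $\sqrt{\mu_j}\,e^{\partial_j\varphi+i\theta_j}$ are holomorphic. From $G^{jk}=2\mu_j\delta_{jk}-4\mu_j\mu_k\varphi_{jk}+O(|\mu|^3)$ we get
$$\mathrm{Scal}(0)=4\sum_{j,k}\varphi_{jk}(0)+4\sum_j\varphi_{jj}(0).\tag{5}$$

For $\mathbb C\mathrm H^n$, all $\varphi_{jk}$ equal $-1/(1+2\sum\mu_l)$. The sphere of radius $r$ is $\{\sum\mu_l=a\}$, where $2a=\sinh^2r$. Put $\kappa=1/(1+2a)$, $x=\mu_1+\dots+\mu_{n-1}$ and $z=a-x$. Define $h$ near $0$ by
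$$h(0)=0,\qquad h'(z)=\frac{1+2\kappa z}{1-2\kappa z}.$$

We now choose a new potential $\varphi(x,y)$, where $y=\mu_n$, such that along the curve $y=h(z)$
$$\varphi_{xx}=-\kappa,\qquad\varphi_{xy}=\kappa,\qquad\varphi_{yy}=-\kappa+\frac1{2z}-\frac1{2h(z)}.$$
These data are smooth, since $h(z)=z+2\kappa z^2+O(z^3)$. To construct $\varphi$, integrate along the curve to obtain first $d\varphi$ and then $\varphi$, and extend quadratically in $y-h(z)$. The result is smooth in $(a,x,y)$ near the origin.

Let $\Omega=\{y\le h(a-x)\}$. Map the geodesic sphere diffeomorphically onto $\partial\Omega$ by $(\mu_n,\theta_n)\mapsto(h(\mu_n),-\theta_n)$, keeping the other coordinates. At corresponding points the two matrices $G$ are conjugate by $\mathrm{diag}(1,\dots,1,-1)$, so the angular parts of the metrics agree. The remaining parts agree because
$$\frac{h'^2}{2z}-\kappa(1+h')^2=\frac1{2z}.$$
Hence $\Omega$ is a fill-in.

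At $a=x=y=0$ we have $\varphi_{xx}=-1$, $\varphi_{xy}=1$ and $\varphi_{yy}=0$. By (5), the scalar curvature of $\Omega$ tends uniformly to $-4(n-1)(n-2)$ as $a\to0$. After rescaling, $\Omega$ converges smoothly to a Euclidean ball, so it is strictly convex for small $a$. $\square$

Next we use the Kähler doubly warped products of [9, Sec. 3], in Calabi's form [5]. Take a Sasakian circle bundle over a closed Kähler–Einstein manifold $B$ of complex dimension $n-1$. Let its fibres have length $2\pi$, and let its contact form $\vartheta$ satisfy $d\vartheta=2\omega_B$. For $F(s)>0$ put $\Theta=s^{1-n}F$. The metric
$$g_F=\frac{ds^2}{4\Theta}+\Theta\,\vartheta^2+s\,g_B$$
is Kähler, with
$$\omega=\tfrac12d(s\vartheta),\qquad\rho=\rho_B-d(s^{1-n}F'\vartheta),\qquad\mathrm{Scal}=\frac{\mathrm{Scal}_B}s-\frac{4F''}{s^{n-1}}.$$
It closes up smoothly to a disc bundle at $s=z>0$ if $F(z)=0$ and $F'(z)=z^{n-1}$.

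**Proposition 3.2.** *Let $n\ge2$.*

*i) There are strictly pseudoconvex Kähler–Einstein domains of scalar curvature $-4n(n+1)$ whose boundaries have non-trivial adapted fill-ins with $\mathrm{Scal}\ge-4n(n+1)$.*

*ii) For $r$ close to $\pi/2$, the geodesic sphere of radius $r$ in $\mathbb C\mathrm P^n$ has an adapted fill-in with $\mathrm{Scal}=4n(n+1)$ whose mean curvature exceeds that of the ball.*

*Proof:* i) Let $B$ be Ricci-flat and put
$$F_z(s)=s^{n+1}-z^{n+1}+z^{n-1}\big(1-(n+1)z\big)(s-z).$$
For $z_0=1/(n+1)$ the metric is Einstein, and $\{z_0\le s\le\sigma\}$ is strictly pseudoconvex. For $0<z<z_0$, the function $F_z-F_{z_0}$ is affine and positive on $[z,\sigma]$. Modify it on $[z_0,\sigma]$ to a smooth concave function $q$ with $q(\sigma)=0$. Then $F_{z_0}+q$ defines an adapted fill-in with the required curvature bound and larger volume.

ii) Take the Hopf bundle over $B=\mathbb C\mathrm P^{n-1}$. The Fubini–Study metric has $F=s^n(1-s)$, where $s=\sin^2r$. For $\frac{n-1}n<z<1$ put
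$$b=z^{n-1}\big((n+1)z-n+1\big)>0,\qquad\sigma=z+\frac{z^n(1-z)}b .$$
Then $z<\sigma<1$. The function $F=s^n(1-s)+b(s-\sigma)$ satisfies the closing conditions at $z$. It is concave on $[z,\sigma]$, hence positive on $(z,\sigma]$. At $\sigma$ it has the Fubini–Study value and a larger derivative, so the mean curvature is larger. Finally, $\sigma\to1$ as $z\to1$. $\square$

## 4 Classification of fill-ins

From now on, objects of the Kähler–Einstein manifold $M$ carry the index $0$, and $\rho_0=\lambda\omega_0$. Thus $\mathrm{Scal}_0=2n\lambda$.

We assume that $M$ is *1-convex*, that is, it has an exhaustion function which is strictly plurisubharmonic outside a compact set. Its Remmert reduction $\pi_0:M\to S\subset\mathbb C^N$ then contracts a compact exceptional set to finitely many points of a normal Stein space. We assume that $\Sigma=\partial\Omega_0$ is connected and misses the exceptional set. This covers all domains with connected boundary in Stein manifolds. It also covers every strictly pseudoconvex domain in any Kähler–Einstein manifold, on taking for $M$ a slightly larger domain.

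A 1-convex manifold of dimension $n\ge2$ has $H^{0,1}_c=0$, by Serre duality and the Grauert–Riemenschneider theorem [10]. The extension theorems of Hartogs and Bochner therefore hold on it (compare [15]). Namely, holomorphic functions extend across compact sets with connected complement, and smooth CR functions on the connected boundary of a compact domain extend to the domain. Holomorphic functions on $\Omega$ are understood to be smooth up to the boundary.

**Lemma 4.1.** *Let $(\Omega,f)$ be a Kähler fill-in such that $f$ is a CR map.*

*i) If $\Omega$ has a non-constant holomorphic function, then the fill-in is adapted.*

*ii) If the fill-in is adapted, then $X=\Omega\cup_f\overline{M\setminus\Omega_0}$ is a complex manifold. The identity of the exterior extends to a bimeromorphic map $\Phi:X\dashrightarrow M$, which is biholomorphic near $\Sigma$. If $M$ is Stein, then $\Phi$ is holomorphic.*

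*Proof:* As usual for CR maps, $f$ extends to a collar of $\partial\Omega$ so that $\bar\partial f$ vanishes to infinite order on $\partial\Omega$. We have $df(\xi)=\pm\xi_0$. The extension maps the collar diffeomorphically to the inner side of $\Sigma$ if the sign is positive, and to the outer side otherwise. So $\Omega$ can be glued to the remaining side. The resulting almost complex structure is smooth and integrable, and the Newlander–Nirenberg theorem applies.

If the sign is negative, then $\Omega\cup_f\Omega_0$ is a closed complex manifold. By Bochner's theorem, every holomorphic function on $\Omega$ extends to it and is constant. This proves i).

If the sign is positive, then $X$ is 1-convex. By Hartogs' theorem, $\pi_0$ extends from the exterior to a holomorphic map $\pi:X\to\mathbb C^N$. Its image lies in $S$ by the identity theorem. It is proper and one-to-one outside a compact set, so it is a modification of $S$. Put $\Phi=\pi_0^{-1}\circ\pi$. $\square$

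For an adapted fill-in, we define $\psi$ on $\Omega$ by
$$\Phi^*\omega_0^n=e^\psi\,\omega^n.$$
This function is smooth outside a proper analytic set, and smooth near $\partial\Omega$.

**Lemma 4.2.** *Along $\partial\Omega$ one has $\omega=\Phi^*\omega_0$, $\psi=0$ and $\partial_\nu\psi=2(H_0-H)$.*

*Proof:* Along $\partial\Omega$, the map $d\Phi$ is complex linear and equals $df$ on tangent vectors. It thus maps $\nu=J\xi$ to $\nu_0$ and is an isometry.

Write $g-\Phi^*g_0=s\,k+O(s^2)$, where $s$ is the signed outward distance to $\partial\Omega$. Both Kähler forms are closed, so $ds\wedge k(J\cdot,\cdot)=0$. Since $k$ is Hermitian, this forces $k=b\,(ds^2+\eta^2)$ for a function $b$. Hence
$$H-H_0=\tfrac12\operatorname{tr}_{\partial\Omega}k=\tfrac b2,\qquad\partial_\nu\psi=-\tfrac12\operatorname{tr}k=-b.\qquad\square$$

We write $Lu=\operatorname{tr}_\omega(i\partial\bar\partial u)=\frac12\operatorname{tr}_g\mathrm{Hess}\,u$, where $\operatorname{tr}_\omega\omega=n$.

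**Theorem 4.3.** *Let $n\ge2$ and $\lambda\le0$. Let $\Omega$ be an adapted Kähler fill-in of $\Sigma$ with $\mathrm{Scal}\ge\mathrm{Scal}_0$.*

*i) One has $H\le H_0$ pointwise and $\mathrm{Vol}(\Omega)\ge\mathrm{Vol}(\Omega_0)$. If $\lambda<0$ and either $H=H_0$ at one point or the volumes agree, then the fill-in is trivial.*

*ii) If $M$ is Stein, then the fill-in is trivial.*

*Proof:* i) In local coordinates $\psi=v-\log\det(g_{j\bar k})$, where $e^v$ is the density of $\Phi^*\omega_0^n$. Outside the indeterminacy set of $\Phi$, we have $i\partial\bar\partial v\ge-\lambda\Phi^*\omega_0\ge0$. That set has codimension at least two, so $v$ extends plurisubharmonically across it. Using $\operatorname{tr}_\omega\rho=\frac12\mathrm{Scal}\ge n\lambda$ and the inequality of the means, we obtain in the sense of distributions
$$L\psi\ \ge\ |\lambda|\big(\operatorname{tr}_\omega\Phi^*\omega_0-n\big)\ \ge\ n|\lambda|\big(e^{\psi/n}-1\big)\ \ge\ |\lambda|\psi.\tag{6}$$

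Given a smooth $\chi\ge0$, let $w\ge0$ solve $(L+\lambda)w=-\chi$ with $w|_{\partial\Omega}=0$. Green's formula gives
$$-\int_\Omega\chi\psi=\int_\Omega w\,(L+\lambda)\psi\ge0.$$
Hence $\psi\le0$. Up to analytic sets, $\Phi$ maps $\Omega$ bijectively to $\Omega_0$. Therefore
$$\mathrm{Vol}(\Omega_0)=\int_\Omega e^\psi\le\mathrm{Vol}(\Omega).$$

The set where $\psi$ is smooth is connected. By the strong maximum principle and Hopf's lemma, either $\psi\equiv0$, or $\psi<0$ in the interior and $\partial_\nu\psi>0$ on the whole boundary. In the second case the volume inequality is strict, and $H<H_0$ by Lemma 4.2.

In the first case $H=H_0$. If moreover $\lambda<0$, equality in (6) gives $\Phi^*\omega_0=\omega$. So $\Phi$ is an isometry between complements of proper analytic subsets of $\Omega$ and $\Omega_0$. It extends to an isometry of their metric completions, which are $\Omega$ and $\Omega_0$. This extension is biholomorphic by Riemann's extension theorem.

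ii) The de Rham cohomology of a Stein manifold is represented by holomorphic forms. Thus $\omega_0^{n-1}=\tau+d\alpha$, with $\tau$ of type $(2n-2,0)$. The product of $\Phi^*\tau$ with a $(1,1)$-form vanishes, since $2n-1>n$. The form $\omega-\Phi^*\omega_0$ is smooth and closed, and vanishes along $\partial\Omega$. By Stokes' theorem,
$$\int_\Omega(\omega-\Phi^*\omega_0)\wedge\Phi^*\omega_0^{n-1}=0.$$
On the other hand, the inequality of the means and $\psi\le0$ give, almost everywhere,
$$\omega\wedge\Phi^*\omega_0^{n-1}\ \ge\ e^{-\psi/n}\,\Phi^*\omega_0^n\ \ge\ \Phi^*\omega_0^n.$$
Equality must hold in both places, so $\omega=\Phi^*\omega_0$. The modification $\Phi$ is then a local biholomorphism, hence a holomorphic isometry. $\square$

We can now remove every assumption relating $f$ to the complex structures.

**Theorem 4.4.** *Let $M$ be a 1-convex Kähler–Einstein manifold with $\lambda\le0$, and let $\Omega_0\subset M$ be a compact domain whose smooth connected boundary $\Sigma$ misses the exceptional set. Assume one of the conditions a), b), c) of Theorem 2.7. This is the case, for instance, if $n\ge9$, $\lambda<0$, $M$ is locally irreducible and $\Sigma$ is generic.*

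*Let $\Omega$ be a compact connected Kähler manifold with a non-constant holomorphic function, with $\mathrm{Scal}\ge\mathrm{Scal}_0$, and with boundary isometric to $\Sigma$.*

*i) If $M$ is Stein, then the isometry of the boundaries extends to an isometry $\Omega\to\Omega_0$.*

*ii) In general, $H\le H_0$ and $\mathrm{Vol}(\Omega)\ge\mathrm{Vol}(\Omega_0)$. If $\lambda<0$, then equality of the volumes, or of the mean curvatures at one point, implies that $\Omega$ is isometric to $\Omega_0$.*

*Proof:* By Theorem 2.7, the isometry of the boundaries is a CR map, possibly after conjugating the complex structure of $\Omega$ or rotating that of $\mathbb C^n$. These changes preserve the hypotheses. The fill-in is adapted by Lemma 4.1.i), and Theorem 4.3 applies. $\square$

The hypothesis on holomorphic functions excludes the complement of $\Omega_0$ in a closed Kähler–Einstein manifold. If $\Sigma$ is strictly pseudoconvex, it can be replaced by pseudoconvexity of $\partial\Omega$ at one point, because the sign of the Levi form determines the sign in $df(\xi)=\pm\xi_0$. By Proposition 3.1, some condition on $\Sigma$ is needed. By Proposition 3.2.i), the Stein hypothesis in Theorem 4.3.ii) cannot be omitted.

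We finish with the positively curved model.

**Theorem 4.5.** *Let $n\ge2$, and let $M=\mathbb C^n$ be the complement of a hyperplane in $\mathbb C\mathrm P^n$, with the Fubini–Study metric. Let $\Omega$ be an adapted Kähler fill-in of $\Sigma=\partial\Omega_0$ with $\mathrm{Scal}\ge4n(n+1)$. Assume that $H^2(\Omega;\mathbb R)=0$ or that*
$$\mathrm{Vol}(\Omega_0)\le\Big(\frac{n-1}{n+1}\Big)^n\,\mathrm{Vol}(\mathbb C\mathrm P^n).$$
*Then $H\le H_0$, and equality at one point implies that the fill-in is trivial.*

*Proof:* Here $\lambda=2(n+1)$. Let $\sum e_jE_j$ be the divisor of the Jacobian of $\Phi:X\to\mathbb C^n$. Its components are compact and lie in the interior of $\Omega$. They are mapped to points, and $\Phi$ is biholomorphic elsewhere. Since $d\Phi$ has rank at most one along $E_j$, we have $e_j\ge n-1$. If $H^2(\Omega;\mathbb R)=0$, then $\omega$ is exact and there is no $E_j$.

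Extend $\omega$ by $\omega_0$ to a closed Lipschitz form on $X$. The current $\Phi_*\omega-\omega_0$ is closed and compactly supported in $\mathbb C^n$. As $n\ge2$, it equals $i\partial\bar\partial u$ for a compactly supported $u$. This function vanishes on the connected exterior of $\Omega_0$, and is $C^{2,\alpha}$ away from the points $\Phi(E_j)$. In particular $u$ and $du$ vanish on $\Sigma$.

Let $s_j$ be a local equation of $E_j$. By the support theorem for currents, modulo smooth functions,
$$\Phi^*u=\sum z_j\log|s_j|^2,\qquad\psi=\sum e_j\log|s_j|^2$$
near the $E_j$, for some constants $z_j$. We claim that $\lambda z_j<e_j$.

We use the following consequence of [7], which in the algebraic case is due to de Fernex, Ein and Mustaţă. If $v$ is plurisubharmonic with an isolated singularity, at which $(i\partial\bar\partial v)^n$ has mass $m$, then $e^{-cv}$ is locally integrable for $c<2\pi n\,m^{-1/n}$.

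By Stokes' theorem, the measure $(\omega_0+i\partial\bar\partial u)^n$ has total mass $n!\,\mathrm{Vol}(\Omega_0)$ on $\Omega_0$. Its smooth part is non-zero, and $\mathrm{Vol}(\mathbb C\mathrm P^n)=\pi^n/n!$. So each of its atoms satisfies $m^{1/n}<\pi\frac{n-1}{n+1}$. Hence $e^{-cu}$ is locally integrable for $c=\frac{n\lambda}{n-1}$. Pulling back by $\Phi$ gives $cz_j<e_j+1$, and therefore
$$\lambda z_j<\tfrac{n-1}n(e_j+1)\le e_j .$$

It follows that $\chi=\psi-\lambda\Phi^*u$ tends to $-\infty$ along the $E_j$. Elsewhere on $\Omega$ we have $i\partial\bar\partial\chi=\rho-\lambda\omega$, so $L\chi\ge0$. On $\partial\Omega$, Lemma 4.2 gives $\chi=0$ and $\partial_\nu\chi=2(H_0-H)$. By the maximum principle and Hopf's lemma, either $H<H_0$ everywhere or $\chi\equiv0$.

In the latter case there is no $E_j$, and $u\in C^{2,\alpha}(\mathbb C^n)$ solves
$$(\omega_0+i\partial\bar\partial u)^n=e^{-\lambda u}\omega_0^n.$$
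By elliptic regularity $u$ is real-analytic. Having compact support, it vanishes. $\square$

By Proposition 3.2.ii), the topological hypothesis and the volume hypothesis cannot both be removed. By Theorem 2.7.b) and Lemma 4.1, adaptedness is automatic up to conjugation if $n\ge5$, the principal curvatures are distinct on a dense set and $\Omega$ has a non-constant holomorphic function.

The dimension bounds of Section 2 come from the method, and we do not claim that they are optimal. We conjecture that Theorem 2.7.a), and with it Theorem 4.4, holds for a residual set of hypersurfaces as soon as $n\ge3$.
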